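\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Trel}{T_{\mathrm{rel}}}
\newcommand{\Tmix}{T_{\mathrm{mix}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
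\newcommand{\rem}{\noindent{\bf Remark. }}

\title{\bf The relaxation time of Gibbs samplers for $\beta$-ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
\small{\bf Abstract:} We consider the Gibbs sampler for a $\beta$-ensemble of $N$ particles, on the circle or on the line with a uniformly convex potential. For the sampler which keeps each particle between its neighbors we prove that the relaxation time is of exact order $N$ sweeps, for every $\beta>0$. For the sampler which may reinsert a particle anywhere on the circle we show that there is a dynamical phase transition. Its relaxation time, which is at most one sweep for $\beta\le 2$, diverges polynomially for all $\beta>4$ and is of exact order $N$ for $\beta>12$. In the latter range we also determine the worst-case mixing time up to a factor $\log N$. The upper bounds follow from a comparison of one sweep with Dyson Brownian motion run for one unit of microscopic time. As an auxiliary result we prove a Hardy inequality for the Stieltjes transform at the scale of the local particle spacing.
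\end{quote}

\tableofcontents

\section{Introduction}

A $\beta$-ensemble is a gas of $N$ particles on the line or the circle which repel each other logarithmically at inverse temperature $\beta$. For $\beta=1,2,4$ these are the eigenvalue distributions of the invariant matrix ensembles \cite{forrester}. In \cite{dyson}, Dyson introduced the diffusion which is reversible for this measure, now called Dyson Brownian motion (DBM). Its approach to equilibrium is well understood, both globally, where convexity gives sharp functional inequalities \cite{CL}, and on the scale of single gaps \cite{EY,BEYY,LSY}.

Much less is known about the Markov chains with which $\beta$-ensembles can be simulated. Exact samplers valid for all $\beta$ are available for the classical weights \cite{DE,KN}. For other potentials one uses Markov chain Monte Carlo \cite{CF,GBV}. The performance of such chains is observed to deteriorate with $N$ \cite{GBV}, and quantifying this dependence is an open problem for Coulomb-type gases in general \cite{RBM}.

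The most basic chain is the \emph{Gibbs sampler}, which picks a particle at random and resamples it from its conditional law. There are two versions. If the ensemble is viewed as a measure on ordered configurations, then the particle stays between its neighbors, and we call this the \emph{ordered sampler}. If it is viewed as an exchangeable measure, then the particle can be reinserted anywhere. We call this the \emph{full sampler}; it is also known as the down-up walk. Time is measured in sweeps of $N$ updates.

The known results are of three kinds. First, for $\beta=2$ the ensemble is determinantal and the full sampler was shown to mix in polynomial time in \cite{OR}. The theory of log-concave polynomials \cite{ALOV} covers powers of determinantal measures with exponent at most one. This corresponds to $\beta\le2$, and gives a relaxation time of at most one sweep. The negative dependence behind this bound fails for $\beta>2$, and it says nothing about the ordered sampler.

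Second, the ordered sampler has been analyzed when only neighboring particles interact \cite{RW,CLL1,CLL2}. The relaxation time is then of order $N^2$. These works use an explicit linear eigenfunction, which is not available for long range interactions.

Third, there are general bounds for Gibbs samplers of log-concave measures \cite{LV,ALZ,KV,LO}. They concern uniform measures on convex bodies, or require regularity of the potential such as a bounded Hessian. The Hessian of a log-gas is unbounded, and for $\beta\le1$ it is not even integrable.

To our knowledge the order of the relaxation time was not known for the ordered sampler at any $\beta$, nor for the full sampler at any $\beta>2$. In this paper we show that the relaxation time of the ordered sampler is of order $N$ for every $\beta>0$. The logarithmic interaction therefore lowers the dynamical exponent from $2$ to $1$, at all temperatures. The result holds for the circular ensembles and for all uniformly convex potentials with bounded second derivative, including the Gaussian ensembles.

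For the full sampler we show that the behavior at $\beta\le2$ does not persist. The relaxation time for the circular ensemble is at least of order $N^{1-4/\beta}$. For $\beta>12$ it is of order $N$, so that the long jumps no longer give any speed-up. The dynamics thus has a phase transition, although the free energy of the ensemble is analytic in $\beta$. We locate the onset of slow relaxation only within the interval $[2,4]$, and we do not determine the exponent of the full sampler for $2<\beta<12$.

Our upper bounds come from a comparison with DBM. We write a test function, up to a smooth remainder, as the divergence of a vector field, and split this field into pieces which each move a bounded number of particles. Duality arguments based on the divergence equation appear in the theory of hypocoercivity \cite{CLW}, and have recently been applied to hit-and-run and Gibbs samplers in \cite{KV,LO}. Our vector field is the gradient of the resolvent of DBM. It is controlled by coupling two flows with the same Brownian motions and by an $\ell^2$ energy estimate for the linearized flow, tools which were applied to DBM in \cite{BEYY,LSY}.

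The main difficulty is that the force on a single particle is singular, and is the sum of $N$ terms with strong cancellations. It has to be controlled against an arbitrary test function, which may be concentrated on very unlikely configurations, and so rigidity estimates do not suffice. We prove instead a Hardy inequality. Its proof uses the vector fields of the loop equation \cite{johansson}, at a spectral parameter which follows one particle and adapts to the spacing around it.

\subsection{Overview}

In Section \ref{sec:model} we define the two chains and state our results. Section \ref{sec:comp} contains the comparison with DBM. It relies on the Hardy inequality, proven in Section \ref{sec:hardy}, and on an estimate for blocks of bounded size, proven in Section \ref{sec:block}. In Section \ref{sec:slow} we construct the observables which give the lower bounds. The main theorems are deduced in Section \ref{sec:main}. The appendices contain two essentially known facts in the form that we need.

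\section{Model}\label{sec:model}

Fix $\beta>0$. We consider the probability measure $\mu(\dd x)\propto \e^{-U(x)}\dd x$ in either of the following settings.
\begin{itemize}
\item[(C)] \emph{The circle.} Here $x\in\TT^N$ with $\TT=\rr/2\pi\mathbb{Z}$, and
\[
U(x)=-\beta\sum_{j<k}\log|\e^{\ii x_j}-\e^{\ii x_k}|.
\]
In this setting we put $V=0$.
\item[(L)] \emph{The line.} Here $x\in\rr^N$ and
\[
U(x)=\frac{\beta N}{2}\sum_j V(x_j)-\beta\sum_{j<k}\log|x_j-x_k|,
\]
where $V$ is smooth and $0<\kappa\le V''\le K$. After a translation we can assume $V'(0)=0$.
\end{itemize}
The particles are unlabelled. That is, all test functions and initial distributions are symmetric under permutations of the coordinates.

Let $E_j$ be the conditional expectation given $(x_k)_{k\ne j}$. Let $E_j^o$ be the conditional expectation given $(x_k)_{k\neq j}$ and the component of the complement of $\{x_k\}_{k\ne j}$ in which $x_j$ lies. The full and the ordered samplers are the reversible Markov kernels
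\[
P=\frac1N\sum_jE_j,\qquad P^o=\frac1N\sum_jE_j^o .
\]
With $\|\cdot\|$ the norm of $L^2(\mu)$, we define
\begin{equation}\label{eqn:dir}
\D(f)=\sum_j\|f-E_jf\|^2,\qquad \Trel=\sup_f\frac{\Var f}{\D(f)},
\end{equation}
where the supremum is over nonconstant symmetric $f\in L^2(\mu)$. We define $\D^o$ and $\Trel^o$ in the same way using $E_j^o$. The spectral gaps of $P$ and $P^o$ are then $1/(N\Trel)$ and $1/(N\Trel^o)$. Since $E_j^o$ conditions on more information than $E_j$,
\begin{equation}\label{eqn:order}
\D^o\le\D,\qquad \Trel\le\Trel^o .
\end{equation}
The constants $c,C,N_0>0$ below depend only on $\beta$ and, in (L), on $\kappa$ and $K$.

\subsection{The ordered sampler}

The following is our main result.

\begin{thm}\label{thm:ordered}
Let $\beta>0$ and $N\ge N_0$. In both settings (C) and (L),
\[
cN\le \Trel^o\le CN .
\]
Moreover, let $\nu$ be a symmetric probability measure with $\dd\nu/\dd\mu\le M$, and let $0<\eps<1$. Then
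\begin{equation}\label{eqn:warm}
\|\nu (P^o)^t-\mu\|_{\mathrm{TV}}\le\eps\qquad\text{for } t/N\ge C\big(\log M+N\log(N/\eps)\big).
\end{equation}
The estimate \eqref{eqn:warm} also holds with $P$ in place of $P^o$.
\end{thm}

\rem The spectral gap alone would give $N\log M$ sweeps in \eqref{eqn:warm}. Our bound is of order $N\log N$ even when $M$ is as large as $N^{CN}$.

\subsection{The full sampler}

\begin{thm}\label{thm:full}
Consider the circular ensemble (C) with $N\ge N_0$.
\begin{enumerate}
\item[(i)] If $\beta\le2$, then $\Trel\le1$.
\item[(ii)] If $\beta>4$, then $cN^{1-4/\beta}\le\Trel\le CN$.
\item[(iii)] If $8<\beta<12$, then also $\Trel\ge cN^{\beta/4-2}$. If $\beta=12$, then $\Trel\ge cN/\log N$.
\item[(iv)] If $\beta>12$, then $cN\le\Trel\le CN$.
\end{enumerate}
\end{thm}

\rem Part (i) is the continuous version of a result of \cite{ALOV}, and is stated for comparison.

\medskip
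Let $\Tmix$ be the smallest value of $t/N$ such that $\|\nu P^t-\mu\|_{\mathrm{TV}}\le1/4$ for all symmetric probability measures $\nu$. This includes every deterministic unlabelled initial configuration.

\begin{thm}\label{thm:mix}
Consider the circular ensemble (C) with $N\ge N_0$. For every $\beta>0$ we have $\Tmix\le CN\log N$. If $\beta>12$, then $\Tmix\ge cN$.
\end{thm}

\subsection{The Weyl chamber and Dyson Brownian motion}\label{sec:chamber}

It is convenient to label the particles in order. In (L) we let $\X=\rr^N$ and $\W=\{x_1<\dots<x_N\}$. In (C) we let
\[
\X=\rr^N/2\pi\mathbb{Z}\one,\qquad \W=\{x_1<\dots<x_N<x_1+2\pi\}\subset\X,
\]
where $\one=(1,\dots,1)$, and we extend the labels by $x_{j+N}=x_j+2\pi$. In both cases $\W$ is one component of the set of configurations without collisions. We also write $\mu$ for the normalized restriction of the ensemble to $\W$.

In (L), every function on $\W$ is the restriction of a symmetric function. In (C) this holds for the functions invariant under the shift of labels $(x_j)\mapsto(x_{j+1})$, and we call these symmetric as well. For symmetric $f$ we have, on $\W$,
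\begin{equation}\label{eqn:dirW}
\D^o(f)=\sum_j\ee\,\Var\big(f\mid x_k,\ k\ne j\big).
\end{equation}

Let $h(y)=\frac12\cot\frac y2$ and $\tau=\frac14$ in (C), and let $h(y)=1/y$ and $\tau=0$ in (L). Then
\begin{equation}\label{eqn:hid}
h'=-h^2-\tau,\qquad h(y-y')\big(h(y)-h(y')\big)=-h(y)h(y')-\tau .
\end{equation}
Writing $h_{jk}=h(x_j-x_k)$, we have
\begin{gather}
\partial_jU=\frac{\beta N}{2}V'(x_j)-\beta\sum_{k\ne j}h_{jk},\label{eqn:force}\\
\xi\cdot\nabla^2U\,\xi=\frac{\beta N}{2}\sum_jV''(x_j)\xi_j^2+\beta\sum_{j<k}(h_{jk}^2+\tau)(\xi_j-\xi_k)^2 .\label{eqn:hess}
\end{gather}
The generator of DBM is $L=\Delta-\nabla U\cdot\nabla$. In this normalization the microscopic time scale is $N^{-2}$. For a vector field $X$ we set
\[
\delta X=X\cdot\nabla U-\dv X,
\]
so that $Lu=-\delta\nabla u$, and $\ee[w\,\delta X]=\ee[X\cdot\nabla w]$ if $w$ has compact support in $\W$.

To remove the support condition we use Lipschitz cut-offs $0\le\chi_\eta\le1$, with compact support in $\W$, which tend to $1$ pointwise as $\eta\to0$. We take a product of cut-offs of each gap on the scale $\eta$ and, in (L), of $|x|$ on the scale $1/\eta$. A gap is less than $\eta$ with probability $O(\eta^{1+\beta})$, and $\mu$ has Gaussian tails in (L). Hence for fixed $N$,
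\begin{equation}\label{eqn:cutoff}
\ee\big[|F|\,|\nabla\chi_\eta|\big]\to0
\end{equation}
for every $F$ which is bounded or, in (L), of polynomial growth.

We will use the following consequence of convexity, which is proven in Appendix \ref{a:lsi}.

\begin{lem}\label{lem:lsi}
For every bounded symmetric Lipschitz function $g$ on $\W$,
\[
\Var g+\Ent(g^2)\le \frac CN\|\nabla g\|^2 .
\]
\end{lem}

\subsection{Proof strategy}

\begin{enumerate}
\item {\bf Resolvent equation.} Given $f$ we solve $N^2u-Lu=f$. Then $g=N^2u$ is a smoothing of $f$ over one unit of microscopic time, and $f-g=\delta v$ for $v=\nabla u$. An energy estimate controls $\nabla v$ and the difference quotients $h_{jk}(v_j-v_k)$.

\item {\bf Block decomposition.} We split $v$ using piecewise linear functions whose knots are particles. This gives $f-g=\sum_lf_l$, where $f_l$ has conditional mean zero given the particles outside a block of bounded size.

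\item {\bf Hardy inequality.} The function $f_l$ contains $v_j$ multiplied by the force on $x_j$ from outside the block. We bound this force by a Stieltjes transform $m_j$, and show that $|m_j|^2\le C(-L+N^2)$ as quadratic forms.

\item {\bf Comparison.} By duality and a Doeblin argument inside each block, we find that $\|f-g\|^2+N^{-2}\|\nabla g\|^2\le C\D^o(f)$. Lemma \ref{lem:lsi} applied to $g$ then gives the upper bounds.

\item {\bf Slow observables.} The lower bounds come from macroscopic density fluctuations, which relax slowly when long jumps are rare, and from the crystalline order parameter $\sum_j\e^{\ii Nx_j}$.
\end{enumerate}

\subsection{Notation}

Expectations, inner products and norms are with respect to $\mu$ unless indicated otherwise. We write $a\asymp b$ if $ca\le b\le Ca$. We let $\rho(y)$ be the distance from $y$ to $0$ in $\TT$ or $\rr$, and $\rho_{jk}=\rho(x_j-x_k)$. Note that $|h(y)|\le1/\rho(y)$.

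\section{Comparison with Dyson Brownian motion}\label{sec:comp}

In this section we work on $\W$ and prove the following.

\begin{thm}\label{thm:comp}
Let $\beta>0$ and $N\ge N_0$. For every symmetric $f\in L^2(\mu)$,
\begin{equation}\label{eqn:comp}
\inf_g\Big(\|f-g\|^2+\frac1{N^2}\|\nabla g\|^2\Big)\le C\,\D^o(f),
\end{equation}
where the infimum is over bounded symmetric Lipschitz functions on $\W$.
\end{thm}

The square roots of both sides of \eqref{eqn:comp} are continuous seminorms on $L^2(\mu)$. We may therefore assume that $f$ is real, smooth and compactly supported in $\W$.

\subsection{The resolvent equation}

\begin{lem}\label{lem:res}
Let $a>0$. There is a bounded symmetric Lipschitz function $u\in W^{2,2}_{\mathrm{loc}}(\W)$ with $au-Lu=f$ a.e., such that $v=\nabla u$ and $q=\langle f,f-au\rangle$ satisfy
\begin{gather}
\|f-au\|^2+a\|v\|^2\le q,\label{eqn:en1}\\
\sum_j\|\nabla v_j\|^2+\beta\sum_{j<k}\|h_{jk}(v_j-v_k)\|^2\le q.\label{eqn:en2}
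\end{gather}
\end{lem}

\begin{proof}
The pair interaction is $\gamma(s)=-\beta\log(2\sin\frac s2)$ on $(0,2\pi)$, or $\gamma(s)=-\beta\log s$ on $(0,\infty)$. For $0<\eps<1$ let $\gamma_\eps$ be a smooth convex function on $\rr$ with bounded second derivative, which equals $\gamma$ on $[\eps,2\pi-\eps]$, or on $[\eps,\infty)$. In (C) we choose it symmetric about $\pi$. On all of $\X$ define
\[
U_\eps=\frac{\beta N}{2}\sum_jV(x_j)+\sum_{j<k}\gamma_\eps(x_k-x_j),
\]
and let $\mu_\eps$ and $L_\eps$ be the associated measure and generator. The function $\gamma_\eps$ lies above the tangents of $\gamma$ at all points where the two agree. It follows that $\e^{-U_\eps}\to\e^{-U}1_\W$ a.e., and also in $L^1(\X)$ by dominated convergence.

Let $\dd X_t=\sqrt2\,\dd B_t-\nabla U_\eps(X_t)\dd t$ with $X_0=x$, and let $u_\eps(x)$ be the expectation of $\int_0^\infty\e^{-at}f(X_t)\dd t$. This is a smooth solution of $au_\eps-L_\eps u_\eps=f$, and in (C) it is invariant under the shift of labels. As $U_\eps$ is convex, the distance between two solutions driven by the same Brownian motion is nonincreasing. Therefore
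\[
|u_\eps|\le\|f\|_\infty/a,\qquad|\nabla u_\eps|\le\|\nabla f\|_\infty/a .
\]
Because of these bounds and the exponential tails of $\mu_\eps$, a cut-off at infinity justifies integration by parts and the integrated Bochner formula. They give, in $L^2(\mu_\eps)$,
\begin{gather*}
\langle f,f-au_\eps\rangle=\langle au_\eps-L_\eps u_\eps,-L_\eps u_\eps\rangle=a\|\nabla u_\eps\|^2+\|f-au_\eps\|^2,\\
\|f-au_\eps\|^2=\|L_\eps u_\eps\|^2=\int\Big(\sum_{j,k}(\partial_j\partial_ku_\eps)^2+\nabla u_\eps\cdot\nabla^2U_\eps\nabla u_\eps\Big)\dd\mu_\eps .
\end{gather*}
On each compact subset of $\W$ we have $U_\eps=U$ for small $\eps$. Along a subsequence, $u_\eps$ thus converges locally uniformly, and weakly in $W^{2,2}_{\mathrm{loc}}(\W)$, to a solution $u$. The left side of the first identity converges to $q$. The claim follows from lower semicontinuity and \eqref{eqn:hess}.
\end{proof}

\subsection{Two auxiliary estimates}

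Let $n$ be an integer, to be fixed in Section \ref{sec:hardy}, and assume $N\ge10n$. For each label $j$ define the local scales
\[
d_j=\min\{x_{k+n}-x_k: k\le j\le k+n\},\qquad R_j=\min(d_j,1/N).
\]
In (L) the minimum is restricted to $1\le k\le N-n$. Thus $d_j$ is the length of the shortest closed interval or arc which contains $x_j$ and at least $n$ other particles. We define
\begin{equation}\label{eqn:mdef}
m_j=A_j+\ii B_j=\frac N2V'(x_j)+\sum_{k=1}^Nh(x_k-x_j-\ii R_j).
\end{equation}
In (C) and (L) respectively,
\[
h(y-\ii R)=\frac{\sin y+\ii\sinh R}{2(\cosh R-\cos y)},\qquad h(y-\ii R)=\frac{y+\ii R}{y^2+R^2}.
\]
From these formulas we obtain, for $0<R\le1$ and $\rho=\rho(y)$,
\begin{equation}\label{eqn:hest}
\begin{gathered}
\Im h(y-\ii R)\asymp\frac{R}{\rho^2+R^2},\qquad |h(y-\ii R)|^2+\tau\asymp\frac1{\rho^2+R^2},\\
|h(y)-\Re h(y-\ii R)|\le\frac{CR^2}{\rho(\rho^2+R^2)} .
\end{gathered}
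\end{equation}
In particular, the term $k=j$ in \eqref{eqn:mdef} gives
\begin{equation}\label{eqn:Blow}
1/d_j\le1/R_j\le CB_j .
\end{equation}

\begin{prop}\label{prop:hardy}
There is an $n$, depending only on $\beta$ and $K$, such that for every $j$ and every bounded $w\in W^{1,2}_{\mathrm{loc}}(\W)$,
\[
\|m_jw\|^2\le C\big(\|\nabla w\|^2+N^2\|w\|^2\big).
\]
\end{prop}

The proof is given in Section \ref{sec:hardy}. For a set $I$ of labels let $E_I$ be the conditional expectation on $\W$ given $(x_k)_{k\notin I}$. The next estimate is proven in Section \ref{sec:block}.

\begin{prop}\label{prop:block}
Let $I$ consist of $b\le N-2$ consecutive labels. There is a constant $C_b$, depending only on $b$ and $\beta$, such that for all $F\in L^2(\mu)$,
\[
\|F-E_IF\|^2\le C_b\sum_{j\in I}\|F-E_{\{j\}}F\|^2 .
\]
\end{prop}

\subsection{Block decomposition}

Fix $n$ as in Proposition \ref{prop:hardy}. Choose labels $k_1<\dots<k_p$ whose consecutive differences lie in $[n,2n]$. In (L) we take $k_1=1$ and $k_p=N$. In (C) we impose the condition cyclically, with $k_{l+p}=k_l+N$. We call the particles $x_{k_l}$ knots.

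Let $\psi_l$ be the function of position which is affine between consecutive knots, equals $1$ at $x_{k_l}$, and vanishes at the other knots. Put $\psi_{lj}=\psi_l(x_j)$. Then $\sum_l\psi_{lj}=1$, and $\psi_{lj}=0$ unless $j$ belongs to the block
\[
I_l=\{j:k_{l-1}<j<k_{l+1}\}.
\]
In (L) we use here the convention $k_0=0$ and $k_{p+1}=N+1$. Each block has at most $4n$ labels, and each label is in at most two blocks.

\begin{lem}\label{lem:psi}
For all $l,j,k$ we have $|\partial_j\psi_{lj}|\le1/d_j$ and $|\psi_{lj}-\psi_{lk}|\le2\rho_{jk}/d_j$.
\end{lem}

\begin{proof}
If $x_j$ is a knot then $\psi_{lj}$ is constant. Otherwise $x_j$ lies between two consecutive knots, whose distance is at least $d_j$. This gives the first bound.

The second bound is trivial if $\rho_{jk}\ge d_j/2$. Assume the contrary, and consider an interval between consecutive knots, of length $\ell$, which meets the shortest path from $x_j$ to $x_k$. It contains at least $n+1$ particles, and together with $x_j$ it lies in an interval of length at most $\ell+\rho_{jk}$. Hence $d_j\le\ell+\rho_{jk}$, and so $\ell\ge d_j/2$. The slope of $\psi_l$ along the path is therefore at most $2/d_j$.
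\end{proof}

Take $a=N^2$ in Lemma \ref{lem:res}, and define
\[
w^l=(\psi_{lj}v_j)_{j=1}^N,\qquad f_l=\delta w^l .
\]

\begin{lem}\label{lem:fl}
We have $\sum_lf_l=f-N^2u$ and $\sum_l\|f_l\|^2\le Cq$. Moreover, $E_{I_l}f_l=0$ for every $l$.
\end{lem}

\begin{proof}
The first claim holds because $\sum_lw^l=\nabla u$. Fix $l$ and write $I=I_l$ and $\psi_j=\psi_{lj}$. By \eqref{eqn:force},
\begin{equation}\label{eqn:fl}
f_l=-\sum_{j\in I}\partial_j(\psi_jv_j)-\beta\sum_{\substack{j,k\in I\\ j<k}}h_{jk}(\psi_jv_j-\psi_kv_k)+\beta\sum_{j\in I}\psi_jv_jF_j,
\end{equation}
where
\[
F_j=\frac N2V'(x_j)+\sum_{k\notin I}h(x_k-x_j).
\]
For the first two sums, Lemma \ref{lem:psi} and \eqref{eqn:Blow} give
\begin{gather*}
|\partial_j(\psi_jv_j)|\le|\partial_jv_j|+CB_j|v_j|,\\
|h_{jk}(\psi_jv_j-\psi_kv_k)|\le|h_{jk}(v_j-v_k)|+CB_j|v_j| .
\end{gather*}

For the third sum we compare $F_j$ with $A_j$. If $k\notin I$ then $\psi_k=0$, and so $\psi_j\le2\rho_{jk}/R_j$ by Lemma \ref{lem:psi}. This cancels the singular factor in the last estimate of \eqref{eqn:hest}. Each of the at most $4n$ terms of $A_j$ with $k\in I$ is bounded by $C/R_j$. Hence
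\[
\psi_j|F_j-A_j|\le C\sum_{k\notin I}\frac{R_j}{\rho_{jk}^2+R_j^2}+\frac{C}{R_j}\le CB_j ,
\]
and therefore $\psi_j|F_j|\le C|m_j|$.

The number of terms in \eqref{eqn:fl} is bounded, and each label lies in at most two blocks. Squaring and summing over $l$, we obtain
\[
\sum_l\|f_l\|^2\le C\sum_j\big(\|\nabla v_j\|^2+\|m_jv_j\|^2\big)+C\sum_{j<k}\|h_{jk}(v_j-v_k)\|^2 .
\]
We apply Proposition \ref{prop:hardy} with $w=v_j$. By \eqref{eqn:en2} and \eqref{eqn:en1}, the right side is at most $C(q+N^2\|v\|^2)\le Cq$.

Finally, let $G$ be a bounded smooth function of the coordinates outside $I$. Then $w^l\cdot\nabla G=0$, and so
\[
\ee[\chi_\eta Gf_l]=\ee[G\,w^l\cdot\nabla\chi_\eta].
\]
Since $w^l$ is bounded, the right side tends to $0$ by \eqref{eqn:cutoff}. Thus $\ee[Gf_l]=0$.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{thm:comp}}

By Lemma \ref{lem:fl} and the Cauchy--Schwarz inequality,
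\[
q=\sum_l\langle f-E_{I_l}f,f_l\rangle\le\Big(\sum_l\|f-E_{I_l}f\|^2\Big)^{1/2}(Cq)^{1/2}.
\]
Proposition \ref{prop:block} and \eqref{eqn:dirW} now give $q\le C\D^o(f)$. For $g=N^2u$, the left side of \eqref{eqn:en1} equals $\|f-g\|^2+N^{-2}\|\nabla g\|^2$. \qed

\section{Hardy inequality}\label{sec:hardy}

In this section we prove Proposition \ref{prop:hardy}. As is usual for Hardy inequalities (see \cite{HHLT} for the many-particle setting), we look for a vector field whose divergence dominates its square. Until $n$ is fixed, the constants do not depend on $n$.

Fix $j$. For $\eps>0$ let $R=\min(d_j+\eps,1/N)$, and define
\[
z=x_j+\ii R,\qquad\phi_k=h(x_k-z),\qquad W=\frac N2V'(x_j),
\]
\[
m=A+\ii B=W+\sum_k\phi_k,\qquad Q=\sum_k\big(|\phi_k|^2+\tau\big).
\]
By \eqref{eqn:hest},
\begin{equation}\label{eqn:QB}
Q\asymp B/R,\qquad B\ge c/R,\qquad Q\ge cN^2 .
\end{equation}
If $R<1/N$, then at least $n$ particles are within distance $R$ of $x_j$, and so $B\ge cn/R$. Hence in all cases
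\begin{equation}\label{eqn:Rinv}
1/R\le N+CB/n .
\end{equation}
Our vector field is
\[
X_k=-\Re\phi_k+\lambda\Im\phi_k,\qquad\lambda=A/B .
\]
The first term contracts the configuration towards $x_j$. The second translates the particles near $x_j$, by an amount proportional to the force on them.

\begin{lem}\label{lem:X}
If $n$ is large enough, depending only on $\beta$ and $K$, then a.e.\ on $\W$,
\[
|X|^2\le C|m|^2,\qquad \delta X\ge\frac\beta4|m|^2-CN^2 .
\]
\end{lem}

\begin{proof}
By the Cauchy--Schwarz inequality and \eqref{eqn:QB},
\[
|X|^2\le(1+\lambda^2)Q=|m|^2Q/B^2\le C|m|^2 .
\]

We next calculate $X\cdot\nabla U$. Symmetrizing in \eqref{eqn:force} and using \eqref{eqn:hid}, we find
\begin{align*}
\frac1\beta\sum_k\phi_k\partial_kU&=\sum_{k<l}(\phi_k\phi_l+\tau)+\frac N2\sum_kV'(x_k)\phi_k\\
&=\frac{m^2-W^2}{2}-\frac12\sum_k\phi_k^2+\tau\binom N2+\frac N2\sum_k\big(V'(x_k)-V'(x_j)\big)\phi_k .
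\end{align*}
The last sum is present only in (L), where each of its terms is at most $K$ in modulus. By \eqref{eqn:QB} the right side equals $(m^2-W^2)/2+O(Q)$. Since $W$ is real,
\begin{equation}\label{eqn:virial}
\frac1\beta X\cdot\nabla U\ge\frac{B^2-A^2+W^2}{2}+\lambda AB-C(1+|\lambda|)Q\ge\frac{|m|^2}{2}-C(1+|\lambda|)Q .
\end{equation}

We now estimate the divergence. The function $z$ is Lipschitz, with $|\partial_kz|\le2$ for all $k$. By the first identity in \eqref{eqn:hid},
\[
|\partial_k\phi_k|\le3(|\phi_k|^2+\tau),\qquad|\partial_km|\le3Q+CN\le CQ .
\]
It follows that $|\partial_k\lambda|\le C(1+|\lambda|)Q/B$. The numbers $\Im\phi_k$ are positive and sum to $B$, and so
\begin{equation}\label{eqn:div}
|\dv X|\le(1+|\lambda|)\sum_k|\partial_k\phi_k|+\sum_k|\partial_k\lambda|\Im\phi_k\le C(1+|\lambda|)Q .
\end{equation}

By \eqref{eqn:QB} and \eqref{eqn:Rinv}, the errors in \eqref{eqn:virial} and \eqref{eqn:div} satisfy
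\[
(1+|\lambda|)Q\le C|m|/R\le CN|m|+C|m|^2/n .
\]
The claim follows by taking $n$ large and applying Young's inequality to $N|m|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:hardy}]
We may assume that $w$ is real and $\|\nabla w\|<\infty$. By Lemma \ref{lem:X} and integration by parts,
\[
\frac\beta4\ee[\chi_\eta w^2|m|^2]\le CN^2\|w\|^2+C\,\ee\big[\chi_\eta|w||m||\nabla w|\big]+\ee\big[w^2|X||\nabla\chi_\eta|\big].
\]
The second term on the right is at most $\frac\beta8\ee[\chi_\eta w^2|m|^2]+C\|\nabla w\|^2$. For fixed $\eps$ and $N$ the field $X$ is bounded in (C), and grows at most linearly in (L). The last term therefore vanishes as $\eta\to0$, by \eqref{eqn:cutoff}. We obtain
\[
\|mw\|^2\le C\big(\|\nabla w\|^2+N^2\|w\|^2\big)
\]
with $C$ independent of $\eps$. Since $m\to m_j$ pointwise as $\eps\to0$, Fatou's lemma completes the proof.
\end{proof}

\section{Estimate for bounded blocks}\label{sec:block}

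In this section we prove Proposition \ref{prop:block}. All constants depend only on $b$ and $\beta$. The point is that they do not depend on the configuration outside the block.

We will use the following standard fact. Let $\mathsf{K}$ be a reversible Markov kernel, and suppose that
\begin{equation}\label{eqn:doeblin}
\|\mathsf{K}^t(y,\cdot)-\mathsf{K}^t(y',\cdot)\|_{\mathrm{TV}}\le\theta\qquad\text{for all }y,y'.
\end{equation}
Then $\mathsf{K}^t$ has $L^2$ norm at most $\theta$ on functions of mean zero. Indeed, for bounded $F$ of mean zero we have $\|\mathsf{K}^{tk}F\|_\infty\le2\theta^k\|F\|_\infty$ for all $k$, and the claim follows from the spectral theorem.

Condition on the particles outside $I$. The remaining particles $y_1<\dots<y_b$ lie in an interval $J\subset\rr$, and their density is proportional to
\[
\prod_{j<k}D(y_j,y_k)^\beta\prod_j\omega(y_j).
\]
Here $D(s,s')$ is $|\e^{\ii s}-\e^{\ii s'}|$ or $|s-s'|$, and $\omega$ is a log-concave probability density on $J$. Let $s_0$ and $\sigma^2$ be the mean and variance of $\omega$. By standard properties of log-concave densities \cite[Section 5]{LoV}, there is an absolute constant $c_0>0$ such that
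\begin{equation}\label{eqn:lc}
\omega(s)\ge c_0/\sigma\quad\text{for }|s-s_0|\le2c_0\sigma,\qquad\int|s-s_0|^r\omega(s)\dd s\le C_r\sigma^r\quad\text{for }r\ge 0 .
\end{equation}
Let $J_0=[s_0-c_0\sigma,s_0+c_0\sigma]$.

\begin{lem}\label{lem:minor}
Let $s\in J_0$ lie between the neighbors of $y_j$. The conditional density of $y_j$ at $s$, given all the other particles, is at least
\[
\frac c\sigma\prod_{k\ne j}\min\Big(1,\frac{|s-y_k|}{\sigma}\Big)^\beta .
\]
\end{lem}

\begin{proof}
By the triangle inequality, for $s'\in J$,
\[
D(s',y_k)\le\big(\sigma+D(s,y_k)\big)\big(1+|s'-s|/\sigma\big).
\]
By \eqref{eqn:lc}, the normalizing constant of the conditional density is thus at most $C\prod_{k\ne j}(\sigma+D(s,y_k))^\beta$. The unnormalized density at $s$ is at least $c_0\sigma^{-1}\prod_{k\neq j}D(s,y_k)^\beta$. Since $s$ is at distance at least $c_0\sigma$ from the endpoints of $J$, we have $D(s,y_k)\ge c\min(\sigma,|s-y_k|)$ in both settings. The claim follows.
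\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:block}]
Let $\mathsf{K}$ be the kernel which updates a uniformly chosen particle of the block, and let $y,y'$ be two configurations. Divide $J_0$ into $2b+1$ equal intervals. One of them has no point of $y$ or $y'$ in its interior. Divide this one again into $2b+1$ equal intervals, and let $G_1<\dots<G_b$ be those in even positions. They have length $c\sigma$, and are at distance at least $c\sigma$ from each other and from all points of $y$ and $y'$.

Starting from $y$, we move each $y_j$ into $G_j$ with one update. We first update the particles which have to move to the left, in increasing order of $j$. We then update those which have to move to the right, in decreasing order of $j$. At the time when $y_j$ is updated, $G_j$ lies between its current neighbors. By Lemma \ref{lem:minor}, the new position has density at least $c/\sigma$ on $G_j$.

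This sequence of updates is selected with probability $b^{-b}$. Hence $\mathsf{K}^b(y,\cdot)$ dominates $c$ times the uniform probability measure on $G_1\times\dots\times G_b$. The same holds for $y'$, and so \eqref{eqn:doeblin} holds with $t=b$ and $\theta=1-c$. Thus $\mathsf{K}$ has spectral gap at least $c$. This is the desired inequality for the conditional measure, and we conclude by averaging over the particles outside $I$.
\end{proof}

\section{Slow observables}\label{sec:slow}

Complex test functions are allowed in \eqref{eqn:dir}, as one sees by separating real and imaginary parts. In (C) we use $p_k=\sum_j\e^{\ii kx_j}$, which has mean zero for $k\ne0$ by rotation invariance. The identity
\[
\ii h_{jk}(\e^{\ii x_j}-\e^{\ii x_k})=-\tfrac12(\e^{\ii x_j}+\e^{\ii x_k})
\]
shows that $Lp_1=-(1+\beta(N-1)/2)p_1$. Since $|\nabla p_1|^2=N$, integration by parts gives
\begin{equation}\label{eqn:p1}
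\Var p_1=\frac{N}{1+\beta(N-1)/2}\ge c .
\end{equation}

\subsection{The ordered sampler}

\begin{prop}\label{prop:lowo}
In both settings, $\Trel^o\ge cN$ for $N\ge N_0$.
\end{prop}

\begin{proof}
We work on $\W$. An update moves $x_j$ by at most $\ell_j=x_{j+1}-x_{j-1}$. By \eqref{eqn:hess} the gaps have a log-concave joint density. Hence $\ell_j$ is a nonnegative log-concave random variable, and $\ee\ell_j^2\le C(\ee\ell_j)^2$ by \cite[Section 5]{LoV}.

In (C), invariance under the shift of labels gives $\ee\ell_j=4\pi/N$. Therefore $\D^o(p_1)\le\sum_j\ee\ell_j^2\le C/N$, and we conclude by \eqref{eqn:p1}.

In (L), the identity $\ee[\delta X]=0$ for $X=x$ reads
\[
\frac{\beta N}{2}\ee\sum_jx_jV'(x_j)=N+\beta\binom N2 .
\]
Since $xV'(x)\ge\kappa x^2$, we get $\ee\sum_jx_j^2\le CN$. For $N/8\le j\le7N/8$ at least $N/8$ particles have modulus at least $|x_j|$, and so $\ee x_j^2\le C$. By telescoping, the sum of $\ee\ell_j$ over $N/4\le j\le3N/4$ is at most $C$. There is thus a set $G$ of at least $N/4$ such labels with $\ee\ell_j\le C/N$.

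Let $f=\sum_{j\in G}x_j$, so that $\D^o(f)\le C/N$. Let $Y=\sum_jV'(x_j)$. The constant vector field satisfies $\delta\one=\beta NY/2$. Integration by parts gives
\[
\ee Y=0,\qquad\ee[fY]=\frac{2|G|}{\beta N},\qquad\ee Y^2=\frac{2}{\beta N}\ee\sum_jV''(x_j)\le\frac{2K}{\beta}.
\]
Hence $\Var f\ge(\ee[fY])^2/\ee Y^2\ge c$.
\end{proof}

\subsection{The crystalline order parameter}

In the rest of this section we work in (C), on $\TT^N$.

\begin{prop}\label{prop:cryst}
For all $\beta>0$ and $N\ge2$ we have $\Trel\ge\e^{-4/\beta}N^{1-4/\beta}$.
\end{prop}

\begin{proof}
An update changes only one term of $p_N$, and this term has modulus one. Hence $\D(p_N)\le N$. For the variance we use the Cauchy--Schwarz inequality and symmetry,
\[
(\Var p_N)^{1/2}\ge\Big|\ee\Big[p_N\prod_j\e^{-\ii x_j}\Big]\Big|=N\Big|\ee\prod_{j\ge2}\e^{\ii(x_1-x_j)}\Big| .
\]
The last expectation is given by the Morris integral \cite[Chapter 4]{forrester}. For $\lambda>0$ and $a+b>-1$ it states that
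\begin{multline*}
\int_{[-\pi,\pi]^r}\prod_{j=1}^r\e^{\ii(a-b)\theta_j/2}|1+\e^{\ii\theta_j}|^{a+b}\prod_{j<k}|\e^{\ii\theta_j}-\e^{\ii\theta_k}|^{2\lambda}\frac{\dd\theta}{(2\pi)^r}\\
=\prod_{j=0}^{r-1}\frac{\Gamma(\lambda j+a+b+1)\Gamma(\lambda(j+1)+1)}{\Gamma(\lambda j+a+1)\Gamma(\lambda j+b+1)\Gamma(1+\lambda)} .
\end{multline*}
By rotation invariance we can condition on $x_1=\pi$. Take $r=N-1$ and $\lambda=\beta/2$. Up to a sign, the expectation is the ratio of the integrals with $(a,b)=(\lambda-1,\lambda+1)$ and $(a,b)=(\lambda,\lambda)$. This ratio is
\[
\prod_{j=1}^{N-1}\frac{\Gamma(\lambda j+1)^2}{\Gamma(\lambda j)\Gamma(\lambda j+2)}=\prod_{j=1}^{N-1}\Big(1+\frac{2}{\beta j}\Big)^{-1}\ge(\e N)^{-2/\beta}.
\]
Thus $\Var p_N\ge N^2(\e N)^{-4/\beta}$, which proves the claim.
\end{proof}

\subsection{Long jumps}

Let $\Phi(\theta)=\prod_{j\ge2}|\e^{\ii\theta}-\e^{\ii x_j}|$ and $S=\int_\TT\Phi^\beta\,\dd\theta/2\pi$. The full sampler redraws $x_1$ with density $\Phi^\beta/S$ with respect to $\dd\theta/2\pi$. By Bernstein's inequality, $\Phi\ge\frac12\max\Phi$ on an arc of length $1/N$. Therefore, for every configuration,
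\begin{equation}\label{eqn:bern}
\max_\theta\Phi(\theta)^\beta\le CNS .
\end{equation}

Let $\ee'$ denote the expectation when $(x_2,\dots,x_N)$ is a circular $\beta$-ensemble of size $N-1$. We use the joint moment bound of Assiotis and Najnudel \cite{AN}. For two points and any $s>0$ it states that, uniformly in $N$, $\theta$ and $\theta'$,
\begin{equation}\label{eqn:AN}
\ee'\big[\Phi(\theta)^{2s}\Phi(\theta')^{2s}\big]\le C_sN^{4s^2/\beta}\min\Big(N,\frac1{\rho(\theta-\theta')}\Big)^{4s^2/\beta}.
\end{equation}

\begin{prop}\label{prop:jump}
For every $\beta>0$,
\[
\D(p_1)\le\frac CN\int_0^{\pi N}r^2\min(1,r^{-\beta/4})\,\dd r .
\]
\end{prop}

\begin{proof}
Let $x$ have law $\mu$, and let $x_1'$ be the resampled position of the first particle. The density of $(x_1,x_1')$ with respect to the uniform measure on $\TT^2$ is
\[
\mathcal{J}(\theta,\theta')=\frac1{\ee'S}\,\ee'\Big[\frac{\Phi(\theta)^\beta\Phi(\theta')^\beta}{S}\Big].
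\]
The partition function of the circular ensemble with respect to the uniform measure is $Z_N=\Gamma(1+\beta N/2)/\Gamma(1+\beta/2)^N$; this is the case $a=b=0$ of the Morris integral. Hence $\ee'S=Z_N/Z_{N-1}\ge cN^{\beta/2}$.

By \eqref{eqn:bern} we have $S\ge c\,\Phi(\theta)^{\beta/2}\Phi(\theta')^{\beta/2}/N$. Applying \eqref{eqn:AN} with $s=\beta/4$, we obtain
\[
\mathcal{J}(\theta,\theta')\le CN\min\big(1,(N\rho(\theta-\theta'))^{-\beta/4}\big).
\]
Since $\D(p_1)=\frac N2\ee|\e^{\ii x_1}-\e^{\ii x_1'}|^2$, the claim follows by substituting $r=N\rho(\theta-\theta')$.
\end{proof}

\section{Proof of main results}\label{sec:main}

\subsection{Proof of Theorem \ref{thm:ordered}}

The lower bound is Proposition \ref{prop:lowo}. For any $g$ as in Theorem \ref{thm:comp}, Lemma \ref{lem:lsi} gives
\[
\Var f\le2\|f-g\|^2+2\Var g\le CN\Big(\|f-g\|^2+\frac1{N^2}\|\nabla g\|^2\Big).
\]
Taking the infimum over $g$, we get $\Trel^o\le CN$.

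For \eqref{eqn:warm} we use the following improvement for concentrated densities. The argument is of the spectral profile type \cite{GMT}.

\begin{lem}\label{lem:nash}
Let $f\ge0$ be symmetric, with $\ee f=1$ and $\|f\|^2=\e^s$ for some $s\ge12$. Then
\[
\D^o(f)\ge c\min(1,s/N)\|f\|^2 .
\]
\end{lem}

\begin{proof}
Since $f$ is not constant, $\D^o(f)>0$. By Theorem \ref{thm:comp} there is a $g$ with
\[
\|f-g\|^2+N^{-2}\|\nabla g\|^2\le C\D^o(f).
\]
If $\|f-g\|\ge\|f\|/10$ then we are done, so assume the contrary.

Let $G=\{f>\e^s/16\}$. Then $\mu(G)\le16\e^{-s}$ and $\|f1_G\|^2\ge\frac{15}{16}\e^s$. It follows that $\|g1_G\|^2\ge\frac34\e^s$ and $\|g\|^2\le1.21\,\e^s$. The function $\varphi=1_G\log(1/\mu(G))-\log2$ satisfies $\ee\,\e^\varphi\le1$. By the variational formula for the entropy,
\[
\Ent(g^2)\ge\ee[g^2\varphi]\ge\Big(\frac34(s-\log16)-1.21\log2\Big)\e^s\ge\frac s2\e^s .
\]
On the other hand, Lemma \ref{lem:lsi} gives $\Ent(g^2)\le CN\D^o(f)$.
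\end{proof}

Let $f_t$ be the density of $\nu(P^o)^t$ with respect to $\mu$, and let $s_t=\log\|f_t\|^2$. Then $s_0\le\log M$. As $P^o$ is an average of orthogonal projections,
\[
\|P^of\|^2\le\langle f,P^of\rangle=\|f\|^2-\D^o(f)/N .
\]
Thus $s_t$ is nonincreasing. By Lemma \ref{lem:nash}, as long as $s_t\ge12$,
\[
s_{t+1}\le s_t-\frac cN\min(1,s_t/N).
\]
After $CN\log M$ steps we have $s_t\le N$, and after $CN^2\log N$ further steps we have $s_t\le12$. The spectral gap is at least $c/N^2$, so another $CN^2\log(2/\eps)$ steps give $\|f_t-1\|\le\eps$. This proves \eqref{eqn:warm}. By \eqref{eqn:order} the same argument applies to $P$. \qed

\subsection{Proof of Theorem \ref{thm:full}}

Part (i) is proven in Appendix \ref{a:two}. The upper bound $\Trel\le CN$ follows from Theorem \ref{thm:ordered} and \eqref{eqn:order}. The lower bound in (ii) is Proposition \ref{prop:cryst}. By Proposition \ref{prop:jump},
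\[
\D(p_1)\le\begin{cases}CN^{2-\beta/4},&\beta<12,\\ C(\log N)/N,&\beta=12,\\ C/N,&\beta>12.\end{cases}
\]
Together with \eqref{eqn:p1}, this gives the lower bounds in (iii) and (iv). \qed

\subsection{Proof of Theorem \ref{thm:mix}}

At $t=N\Tmix$ the chain on unlabelled configurations satisfies \eqref{eqn:doeblin} with $\theta=1/2$. Hence $(1-1/(N\Trel))^t\le1/2$, and the lower bound follows from Theorem \ref{thm:full}(iv).

For the upper bound we show that the full sampler quickly reaches a distribution to which \eqref{eqn:warm} applies. Let $H(\nu)$ be the relative entropy of $\nu$ with respect to the uniform measure on a torus. The relative entropy with respect to $\mu$ is
\begin{equation}\label{eqn:KL}
\KL(\nu)=H(\nu)+\ee_\nu U+\log Z_N .
\end{equation}
Hadamard's inequality for the Vandermonde determinant gives
\begin{equation}\label{eqn:had}
U\ge-\frac\beta2N\log N,\qquad\log Z_N\le\frac\beta2N\log N .
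\end{equation}

\begin{lem}\label{lem:ent}
If $\KL(\nu)<\infty$, then $\KL(\nu P)\le(1-1/N)\KL(\nu)+\beta\log N$.
\end{lem}

\begin{proof}
Both $H(\nu)$ and $\ee_\nu U$ are bounded below, and hence finite. Let
\[
U_j=-\beta\sum_{k\ne j}\log|\e^{\ii x_j}-\e^{\ii x_k}|,\qquad S_j=\int_\TT\e^{-U_j}\frac{\dd x_j}{2\pi}.
\]
The average of $U_j$ over $x_j$ vanishes, so $S_j\ge1$ by Jensen's inequality.

Let $\nu_{(j)}$ be the marginal of $\nu$ on the coordinates other than $x_j$. The corresponding marginal of $\mu$ has density $S_j\e^{-(U-U_j)}/Z_N$. Since $\KL(\nu E_j)$ is the relative entropy of these two marginals,
\[
\KL(\nu E_j)\le H(\nu_{(j)})+\ee_\nu[U-U_j]+\log Z_N .
\]
We have $\sum_jU_j=2U$. By Han's inequality \cite[Chapter 4]{BLM}, $\sum_jH(\nu_{(j)})\le(N-1)H(\nu)$. Summing over $j$ and using \eqref{eqn:KL} and \eqref{eqn:had},
\[
\sum_j\KL(\nu E_j)\le(N-1)\KL(\nu)-\ee_\nu U+\log Z_N\le(N-1)\KL(\nu)+\beta N\log N .
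\]
The claim follows from the convexity of the relative entropy.
\end{proof}

Start the chain from any symmetric $\nu$ and run it for $\lceil N\log(16N)\rceil$ steps. With probability at least $15/16$ every label has been selected. Let $\nu_1$ be the law conditioned on this event. It is symmetric.

Condition further on the sequence of selected labels. By \eqref{eqn:bern}, the position produced by the last update of each label has conditional density at most $CN$ given the past. The joint density of the final positions is therefore at most $(CN)^N$. For each pair of labels, applying the same bound to the one which is updated later shows that $-\log|\e^{\ii x_j}-\e^{\ii x_k}|$ has expectation at most $C\log N$. By \eqref{eqn:KL} and \eqref{eqn:had},
\[
\KL(\nu_1)\le CN^2\log N .
\]

By Lemma \ref{lem:ent}, after $CN\log N$ more steps $\nu_1$ has evolved into a measure $\nu_2$ with $\KL(\nu_2)\le\beta N\log N+1$. Let $f=\dd\nu_2/\dd\mu$. Then $\ee_{\nu_2}\log_+f\le\KL(\nu_2)+1$. By Markov's inequality, $\nu_2(f>M)\le1/16$ for
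\[
\log M=16(\beta N\log N+2).
\]
The measure $\nu_2$ conditioned on $\{f\le M\}$ is symmetric and has density at most $2M$. By \eqref{eqn:warm} it comes within $1/8$ of $\mu$ in $CN^2\log N$ steps. The two conditionings each cost at most $1/16$ in total variation, and so $\Tmix\le CN\log N$. \qed

\appendix

\section{Logarithmic Sobolev inequality}\label{a:lsi}

We prove Lemma \ref{lem:lsi}. It suffices to bound the entropy, since the variance bound follows by linearization. Recall that a measure $\e^{-U}\dd x$ on a convex domain with $\nabla^2U\ge\alpha>0$ satisfies $\Ent(g^2)\le(2/\alpha)\|\nabla g\|^2$; see \cite{BL}. In (L) we can take $\alpha=\beta\kappa N/2$ by \eqref{eqn:hess}.

In (C) write $x=\theta\one+y$, where $\theta\in\TT$ and $\sum_jy_j=0$. Under $\mu$, the angle $\theta$ is uniform and independent of $y$. By \eqref{eqn:hess}, the law of $y$ satisfies the above criterion with $\alpha=\beta N/4$. Let $G(\theta)=(\ee_yg^2)^{1/2}$. Then
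\[
\Ent(g^2)=\ee_\theta\Ent_y(g^2)+\Ent_\theta(G^2)\le\frac{8}{\beta N}\|\nabla g\|^2+\Ent_\theta(G^2).
\]
The shift of labels adds $2\pi/N$ to $\theta$ and preserves the law of $y$. Since $g$ is symmetric, $G$ has period $2\pi/N$. Moreover $|G'|^2\le\ee_y(\partial_\theta g)^2\le N\,\ee_y|\nabla g|^2$. The logarithmic Sobolev inequality on a circle of length $2\pi/N$ \cite[Section 5.7]{BGL} gives
\[
\Ent_\theta(G^2)\le\frac{2}{N^2}\ee_\theta|G'|^2\le\frac2N\|\nabla g\|^2 .
\]
This proves the lemma. \qed

\section{The case $\beta\le2$}\label{a:two}

We give a direct proof of Theorem \ref{thm:full}(i). As in \cite{ALOV}, the input is that the two-particle kernel has only one positive eigenvalue.

Fix $j\ne k$ and condition on the other particles. The law of $(x_j,x_k)$ has the form
\[
\pi(\dd y,\dd y')=|\e^{\ii y}-\e^{\ii y'}|^\beta\omega(y)\omega(y')\,\dd y\,\dd y' .
\]
Consider the bilinear form $\mathcal{B}(g,g')=\int g(y)g'(y')\dd\pi$. For $\beta\le2$ the kernel $|z-z'|^\beta$ is conditionally negative definite on the plane \cite{schoenberg}. Thus $\mathcal{B}$ is nonpositive on the hyperplane $\int g\omega=0$, and so it is not positive definite on any two-dimensional subspace. Since $\mathcal{B}(1,1)=1$, it follows that $\mathcal{B}(g,g)\le0$ whenever $\mathcal{B}(g,1)=0$.

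Let $f$ be symmetric, and subtract its conditional mean. Then $E_kf=g(x_j)$ and $E_jf=g(x_k)$ for the same function $g$, and $\mathcal{B}(g,1)=0$. Expanding both sides in $L^2(\pi)$, we find
\[
\langle f-E_jf,f-E_kf\rangle=\|f-E_jf-E_kf\|^2-\mathcal{B}(g,g)\ge0 .
\]
We average over the other particles and sum over $j\ne k$. The operator $\mathcal{A}=\sum_j(1-E_j)$ then satisfies
\[
\|\mathcal{A}f\|^2\ge\D(f)=\langle f,\mathcal{A}f\rangle
\]
on symmetric functions, so its spectrum there lies in $\{0\}\cup[1,\infty)$. Its kernel consists of the constants, because $\mu$ is equivalent to a product measure. Hence $\Trel\le1$. \qed

\end{document}
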